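\documentclass[11pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\dimH}{\dim_H}

\begin{document}

\title{Sums and products of numbers with prescribed order of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which real numbers are the sum, or the product, of two numbers with given irrationality exponents $\lambda\le\mu$, and we compute the Hausdorff dimension of the set of exceptions. Schleischitz (2023) conjectured that this dimension is always zero. We show that it is zero if and only if $\mu\le\lambda^2+\lambda$, and that in this range no irrational number is an exception. We also extend Erd\H{o}s's theorem on sums of Liouville numbers to exact approximation: every real number is a sum of two numbers of any given exact order $\psi(q)=o(q^{-2})$, and a sum of three numbers of any three such orders.
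\end{abstract}

\maketitle

\section{Orders of approximation and sumsets}

\subsection{Introduction and the main results}
The irrationality exponent $\omega(x)$ of an irrational number $x$ is the supremum of those $w$ for which $|x-p/q|<q^{-w}$ has infinitely many solutions. For $2\le\lambda\le\infty$ put
\[
\W_\lambda=\{x\in\R\setminus\Q:\omega(x)=\lambda\}.
\]
By an \emph{approximation function} we mean a non-increasing function $\psi:\N\to(0,\infty)$ with $\psi(q)=o(q^{-2})$. Let $W(\psi)$ be the set of $x\in\R$ such that $|x-p/q|<\psi(q)$ for infinitely many $(p,q)\in\Z\times\N$, and let
\[
E(\psi)=W(\psi)\setminus\bigcup_{0<c<1}W(c\psi)
\]
be the set of numbers of exact order $\psi$. Jarn\'ik \cite{Jarnik} showed that $\dimH\W_\lambda=2/\lambda$ and that $E(\psi)$ is never empty. The dimension of $E(\psi)$ was found by Bugeaud \cite{Bugeaud} and Bugeaud and Moreira \cite{BM}.

Erd\H{o}s \cite{Erdos} proved that every real number is a sum of two Liouville numbers, and that every nonzero real number is a product of two. In our notation,
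\[
\W_\infty+\W_\infty=\R,\qquad \W_\infty\cdot\W_\infty=\R\setminus\{0\}.
\]
This follows from Baire's theorem, which gives nothing for finite exponents because $\W_\lambda$ is then meagre. Finite exponents were studied by Schleischitz \cite{Sch}. For $\lambda\le\mu$ write
\[
X_{\lambda,\mu}=\R\setminus(\W_\lambda+\W_\mu).
\]
He proved that if $\lambda>(5+\sqrt{17})/2$, then
\begin{equation}\label{eq:known}
\W_2\subset\W_\lambda+\W_\mu\qquad\text{and}\qquad
\dimH X_{\lambda,\mu}\le\frac{2(2\lambda-1)}{\lambda^2-\lambda}.
\end{equation}
If $\lambda<\mu$, then $X_{\lambda,\mu}$ contains $\Q$. If moreover $\mu=\infty$, then it also contains the strong Liouville numbers, by a theorem of Petruska \cite{Petruska}. These exceptions form a set of dimension zero, and Schleischitz conjectured that
\begin{equation}\label{eq:conj}
\dimH X_{\lambda,\mu}=0\qquad\text{for all }2\le\lambda\le\mu\le\infty
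\end{equation}
\cite[Conjecture~2]{Sch}. He also asked whether the sum of any three sets $\W_{\lambda_i}$ is $\R$, and whether \eqref{eq:known} has an analogue for $\W_\lambda\cdot\W_\mu$ \cite[Problems~4 and~5]{Sch}. His companion conjecture on Cartesian products has since been settled \cite{WW,GHLS,HSW}, but the dimension of $\W_\lambda\times\W_\mu$ does not tell us which lines $x+y=\xi$ meet this set.

Our first result decides \eqref{eq:conj} for every pair of exponents and answers the question on products.

\begin{theorem}\label{thm:main}
Let $2\le\lambda\le\mu\le\infty$. Then $X_{\lambda,\mu}=\emptyset$ if $\lambda=\mu$, and $X_{\lambda,\mu}=\Q$ if $\lambda<\mu\le\lambda^2+\lambda$. In the remaining cases
\begin{equation}\label{eq:dim}
\dimH X_{\lambda,\mu}=
\begin{cases}
\dfrac{\mu-\lambda^2-\lambda}{\lambda(\mu-2\lambda)}, & \lambda^2+\lambda<\mu\le2\lambda^2,\\[3mm]
\dfrac1{\mu^2}\Bigl((\mu-\lambda)\sqrt{2/\lambda}-\sqrt{(\lambda-2)\mu+2\lambda}\Bigr)^2, & 2\lambda^2<\mu<\infty,\\[3mm]
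2/\lambda, & \lambda<\mu=\infty.
\end{cases}
\end{equation}
In all cases $\W_\lambda\cdot\W_\mu=(\W_\lambda+\W_\mu)\setminus\{0\}$.
\end{theorem}

Thus the conjectured equality holds exactly when $\mu\le\lambda^2+\lambda$. For example, $\dimH X_{2,\mu}$ equals $0$ for $\mu\le6$, equals $(\mu-6)/(2\mu-8)$ for $6\le\mu\le8$, and equals $(1-4/\mu)^2$ for $\mu\ge8$.

Theorem~\ref{thm:main} comes from a description of the exceptional set itself. For $\beta>2$ and $\kappa>0$, let $Z(\beta,\kappa)$ be the set of irrational $\xi$ for which there are reduced fractions $a_j/b_j$ with $0<b_1<b_2<\cdots$ and
\begin{equation}\label{eq:Z}
\left|\xi-\frac{a_j}{b_j}\right|<b_j^{-\beta}\,b_{j+1}^{-\kappa}\qquad(j\ge1).
\end{equation}

\begin{theorem}\label{thm:structure}
Let $2\le\lambda<\mu\le\infty$ and put $\kappa_0=\lambda^2/(\mu-\lambda)$, with $\kappa_0=0$ if $\mu=\infty$. Then
\[
X_{\lambda,\mu}=\Q\cup\bigcup_{\beta>\lambda}\ \bigcup_{\kappa>\kappa_0}Z(\beta,\kappa).
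\]
\end{theorem}

In particular, $\W_\lambda+\W_\mu$ contains every irrational $\xi$ with $\omega(\xi)\le\lambda$, so the inclusion in \eqref{eq:known} holds for all exponents. On the other hand, $\sum_{j\ge1}2^{-4^j}$ lies in $Z(\beta,\kappa)$ whenever $\beta+4\kappa<4$, so it is not in $\W_2+\W_\mu$ for any $\mu>10$.

For exact orders we prove the following.

\begin{theorem}\label{thm:exact}
Let $\psi,\psi_1,\psi_2,\psi_3$ be arbitrary approximation functions.
\begin{enumerate}[\rm(i)]
\item $E(\psi)+E(\psi)=\R$.
\item $E(\psi_1)+E(\psi_2)+E(\psi_3)=\R$ and $E(\psi_1)\cdot E(\psi_2)\cdot E(\psi_3)=\R\setminus\{0\}$.
\item If $2<\lambda<\mu\le\lambda^2+\lambda$, then $E(q^{-\lambda})+E(q^{-\mu})=E(q^{-\lambda})\cdot E(q^{-\mu})=\R\setminus\Q$.
\end{enumerate}
\end{theorem}

Applying (ii) to the functions $q^{-2}/\log(q+1)$, $q^{-\lambda}$ and $e^{-q}$ answers the question on three summands.

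\begin{corollary}
We have $\W_{\lambda_1}+\W_{\lambda_2}+\W_{\lambda_3}=\R$ for all $\lambda_1,\lambda_2,\lambda_3\in[2,\infty]$.
\end{corollary}

This was known when one exponent equals $2$ and the other two exceed $(5+\sqrt{17})/2$. Chalebgwa and Morris had observed that four summands suffice when all exponents exceed that number. See \cite[Section~3.2]{Sch} for both facts.

\subsection{On the conditions}
We first explain why widely different exponents produce exceptions. Let $H(r)$ denote the denominator of $r\in\Q$ in lowest terms, which we call its height. For real $\alpha>\beta>2$, say that $\xi\in\R$ is \emph{$(\alpha,\beta)$-obstructed} if for every sufficiently large real $Q$ there is $z\in\Q$ with
\begin{equation}\label{eq:obstructed}
\max\{|\xi-z|,\,Q^{-\alpha}\}<(H(z)Q)^{-\beta}.
\end{equation}
The next statement is a quantitative form of the phenomenon in Petruska's theorem.

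\begin{prop}\label{prop:necessary}
Let $2\le\lambda<\beta<\alpha<\mu\le\infty$. An $(\alpha,\beta)$-obstructed number lies neither in $\W_\lambda+\W_\mu$ nor in $\W_\lambda\cdot\W_\mu$.
\end{prop}

\begin{proof}
Let $\xi$ be obstructed, and suppose that $\xi=x+y$ or $\xi=xy$, where $x\in\W_\mu$ and $y$ is irrational. There are fractions $p/q$ with $q$ arbitrarily large and $|x-p/q|<q^{-\alpha}$. Take $z$ as in \eqref{eq:obstructed} with $Q=q$, and put $r=z-p/q$ or $r=zq/p$ respectively. Then $H(r)\ll H(z)q$ and
\[
|y-r|\ll|\xi-z|+|x-p/q|\ll(H(z)q)^{-\beta}\ll H(r)^{-\beta}.
\]
Also $r\to y$ as $q\to\infty$. Hence $\omega(y)\ge\beta>\lambda$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:exact} one cannot replace $o(q^{-2})$ by $O(q^{-2})$, since $E(q^{-2})$ is empty by Hurwitz's theorem. Part (i) has no multiplicative analogue. Indeed, for $\lambda>2$ the quantity $\nu(x)=\liminf_{H(r)\to\infty}H(r)^\lambda|x-r|$ equals $1$ on $E(q^{-\lambda})$ and satisfies $\nu(1/x)=|x|^{\lambda-2}\nu(x)$. Therefore $1\notin E(q^{-\lambda})\cdot E(q^{-\lambda})$.
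\end{remark}

\subsection{Outline of the proof}
We obtain a representation of $\xi$ as a limit of representations by badly approximable numbers. At each step one coordinate is moved to a prescribed distance from a rational, while all coordinates avoid approximations that are too good. Letting the coordinates take turns goes back to Erd\H{o}s \cite{Erdos} and is used in \cite{Sch,WW}. Guo, Hussain, Li and Schleischitz \cite{GHLS}, refining \cite{BGN}, combined it with a count of the rationals whose annuli meet a forbidden neighbourhood. We use both devices.

In a Cartesian product the other coordinates can still be chosen freely after one has been moved. Here, placing $x$ near $p/q$ forces $y$ to be equally near $\xi-p/q$, so all the avoidance must come from the choice of $p/q$. For different exponents we take $|p|$ and $q$ prime, and sort the bad pairs $(p/q,r)$ by the height of $p/q+r$. All classes are negligible except one, and that class leads to \eqref{eq:obstructed}. For equal approximation functions we use the recurrence for continued fractions in place of a count, and so need no convergence condition. Finally, we compute $\dimH Z(\beta,\kappa)$ by a covering argument and a Cantor construction.

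We use the following notation.
\begin{itemize}
\item $|J|$ is the length of an interval $J$.
\item A number $x$ is \emph{badly approximable} if $\inf_{r\in\Q}H(r)^2|x-r|>0$.
\item For $L\ge1$, a map $g$ is \emph{$L$-bi-Lipschitz} if $L^{-1}|x-x'|\le|g(x)-g(x')|\le L|x-x'|$ for all $x,x'$.
\item The symbol $\circ$ stands for either addition or multiplication. In the multiplicative case we always assume $\xi\ne0$.
\end{itemize}

\section{Auxiliary lemmas}\label{sec:aux}

Distinct rationals $r,r'$ satisfy $|r-r'|\ge1/(H(r)H(r'))$. Hence, for every interval $J$ and every $S\ge1$,
\begin{equation}\label{eq:sep}
\#\{r\in\Q\cap J:H(r)\le S\}\le1+|J|S^2.
\end{equation}

\subsection{Badly approximable points on a curve}
The first lemma is the standard argument from Schmidt's game \cite{Schmidt}, with the constants made explicit.

\begin{lem}\label{lem:game}
Let $J$ be a compact interval of positive length, let $g:J\to\R$ be $L$-bi-Lipschitz, and put $c=1/(98L^2)$. There is $x\in J$ such that
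\[
\min\{|x-r|,|g(x)-r|\}\ge c\min\{|J|,H(r)^{-2}\}\qquad\text{for all }r\in\Q.
\]
\end{lem}

\begin{proof}
Put $g_1(x)=x$ and $g_2=g$. We construct closed intervals $J=J_0\supset J_1\supset\cdots$ of lengths $\ell_k=7^{-k}|J|$. Rationals with $H(r)^2<1/(2L\ell_k)$ are more than $2L\ell_k$ apart. So for each $j$, at most one of them is at distance less than $\ell_k/(7L)$ from $g_j(J_k)$.

Divide $J_k$ into seven equal parts. The images under $g_j$ of the first, fourth and seventh parts are at least $2\ell_k/(7L)$ apart, so each $j$ rules out at most one of these three. We may therefore choose $J_{k+1}$ among them so that
\[
|g_j(x)-r|\ge\frac{\ell_k}{7L}\qquad\text{for }x\in J_{k+1},\quad j=1,2,\quad H(r)^2<\frac1{2L\ell_k}.
\]
Let $x\in\bigcap_kJ_k$. Given $r$, use the least $k$ with $H(r)^2<1/(2L\ell_k)$. Then either $\ell_k=|J|$ or $\ell_k\ge1/(14LH(r)^2)$, and the lemma follows.
\end{proof}

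\subsection{Alternating the coordinates}
Fix $\xi$, the operation $\circ$ and $d\in\{2,3\}$. Consider the closed set
\[
\Sigma=\{\bx\in\R^d:x_1\circ\cdots\circ x_d=\xi\},
\]
and let $\B$ be the set of points of $\Sigma$ whose coordinates are all badly approximable. By Lemma~\ref{lem:game}, $\B$ is not empty. (If $d=3$, first fix a badly approximable $x_1$.)

We call a tuple $(\psi_1,\dots,\psi_d)$ of approximation functions \emph{attainable in coordinate $i$} if the following holds for every $\bx^*\in\B$, every $\eta\in(0,1/2)$ and every $N$ that is large enough in terms of $\bx^*$ and $\eta$. Each neighbourhood of $\bx^*$ contains a point $\bx\in\B$ with
\begin{align}
|x_j-r|&\ge(1-\eta)\psi_j(H(r))&&\text{for all $j$ and all $r\in\Q$ with $H(r)\ge N$},\label{eq:avoid}\\
|x_i-r|&<\psi_i(H(r))&&\text{for some $r\in\Q$ with $H(r)\ge N$}.\label{eq:hit}
\end{align}

\begin{lem}\label{lem:glue}
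For each $k\ge1$, let $(\psi_{k,1},\dots,\psi_{k,d})$ be attainable in coordinate $i_k$. Then there are $\bx\in\Sigma$ and $N_1<N_2<\cdots$ such that, for every $k$,
\begin{enumerate}[\rm(a)]
\item $|x_j-r|>(1-\frac1{2k})\psi_{k,j}(H(r))$ for all $j$ and all $r$ with $N_k\le H(r)<N_{k+1}$;
\item $|x_{i_k}-r|<\psi_{k,i_k}(H(r))\le H(r)^{-2}$ for some $r$ with $N_k\le H(r)<N_{k+1}$.
\end{enumerate}
In particular, if $(\psi_1,\dots,\psi_d)$ is attainable in every coordinate, then $\xi\in E(\psi_1)\circ\cdots\circ E(\psi_d)$.
\end{lem}

\begin{proof}
We choose inductively a point $\bx^{(k)}\in\B$, a closed ball $U_k$ centred at it, and an integer $N_k$. We always take $N_k$ large enough for the definition of attainability to apply to the $k$-th tuple with $\bx^*=\bx^{(k)}$ and $\eta=1/(3k)$, and large enough that $\psi_{k,i_k}(h)\le h^{-2}$ for $h\ge N_k$. The first point and ball are arbitrary.

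Given the $k$-th data, take $\bx^{(k+1)}\in\B$ in the interior of $U_k$ satisfying \eqref{eq:avoid} and \eqref{eq:hit}. Then take $N_{k+1}$ larger than the height of the rational in \eqref{eq:hit}. Conditions (a) and (b) for the index $k$ hold at $\bx^{(k+1)}$. They are open conditions, because rationals of bounded height form a closed discrete set. So they hold on a closed ball $U_{k+1}\subset U_k$ centred at $\bx^{(k+1)}$. By compactness there is $\bx\in\Sigma\cap\bigcap_kU_k$, as required.

For the last assertion, let $i_k$ run cyclically through $1,\dots,d$. By (b), each $x_j$ is irrational and lies in $W(\psi_j)$. Since $\psi_j$ is non-increasing, membership of an irrational number in $W(c\psi_j)$ can be tested on reduced fractions. Hence (a) gives $x_j\in E(\psi_j)$.
\end{proof}

\subsection{Obstacles}\label{sec:obstacles}
Let $g$ be $L$-bi-Lipschitz on a compact interval $I$, and put $g_1(x)=x$ and $g_2=g$. Let $x^*$ be an interior point of $I$ such that, for some $c_*\in(0,1]$,
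\begin{equation}\label{eq:bad}
|g_j(x^*)-r|\ge c_*H(r)^{-2}\qquad(j=1,2,\ r\in\Q).
\end{equation}
Let $\psi_1,\psi_2$ be approximation functions and let $\eta\in(0,1/2)$. With $c$ as in Lemma~\ref{lem:game}, put $K=1+2L/(c\eta)$. Let $N$ be so large that
\begin{equation}\label{eq:N}
K\psi_j(h)\le\tfrac12\min\{c,c_*\}\,h^{-2}\qquad(j=1,2,\ h\ge N).
\end{equation}

Consider $r_0\in\Q$ with $H(r_0)\ge N$. Put $\rho=\psi_1(H(r_0))$ and assume that $[r_0-\rho,r_0+\rho]\subset I$. A pair $(j,r)\in\{1,2\}\times\Q$ other than $(1,r_0)$ is an \emph{obstacle} for $r_0$ if
\begin{equation}\label{eq:obstacle}
H(r)\ge N,\qquad\psi_j(H(r))>\frac{c\eta\rho}2,\qquad|g_j(r_0)-r|<K\psi_j(H(r)).
\end{equation}

\begin{lem}\label{lem:insert}
\begin{enumerate}[\rm(i)]
\item Each of the two intervals $J^\pm=r_0\pm[(1-\eta)\rho,(1-\eta/2)\rho]$ contains a point $x$ such that $x$ and $g(x)$ are badly approximable and
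\[
|g_j(x)-r|\ge(1-\eta)\psi_j(H(r))
\]
whenever $H(r)\ge N$ and $(j,r)$ is not an obstacle for $r_0$.
\item If $r_0$ is a convergent of $x^*$, then it has no obstacle with $j=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $x\in J^\pm$ from Lemma~\ref{lem:game}. The inequality is clear for $(1,r_0)$. Let $(j,r)$ be any other pair with $h=H(r)\ge N$ that is not an obstacle. If $\psi_j(h)\le c\eta\rho/2=c|J^\pm|$, then Lemma~\ref{lem:game} and \eqref{eq:N} give $|g_j(x)-r|\ge\psi_j(h)$. Otherwise the last inequality in \eqref{eq:obstacle} fails, and
\[
|g_j(x)-r|\ge K\psi_j(h)-L\rho\ge\psi_j(h).
\]

(ii) Let $q=H(r_0)$, $r\ne r_0$ and $h=H(r)\ge N$. If $h^2\le c_*q^2/2$, then $|r_0-r|\ge c_*h^{-2}-q^{-2}\ge c_*/(2h^2)$. If $h^2>c_*q^2/2$, then $|r_0-r|\ge1/(qh)\ge c_*/(2h^2)$. In both cases \eqref{eq:N} shows that $(1,r)$ is not an obstacle.
\end{proof}

We shall also need a standard lower bound for Hausdorff dimension.

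\begin{lem}[{\cite[Example~4.6]{Falconer}}]\label{lem:cantor}
Let $F_1\supset F_2\supset\cdots$ be non-empty finite unions of disjoint closed intervals whose maximal length tends to zero. Suppose that for $j\ge2$ each interval of $F_{j-1}$ contains at least $m_j\ge2$ intervals of $F_j$, separated by gaps of at least $\varepsilon_j$, where $0<\varepsilon_{j+1}<\varepsilon_j$. Then
\[
\dimH\bigcap_jF_j\ge\liminf_{j\to\infty}\frac{\log(m_2\cdots m_j)}{-\log(m_{j+1}\varepsilon_{j+1})}.
\]
\end{lem}

\section{Selection of rationals}\label{sec:select}

We now verify attainability in three situations. When $d=2$ and $\bx^*=(x^*,y^*)\in\B$, we use the notation of Section~\ref{sec:obstacles} with $g(x)=\xi-x$ or $g(x)=\xi/x$, on a compact interval $I$ around $x^*$ that does not contain $0$. The integer $N$ is any integer satisfying \eqref{eq:N}.

\subsection{Two power functions}
For real $\alpha,\beta>2$, call $\xi$ \emph{$(\alpha,\beta)$-free} if for every $M\ge1$ there are arbitrarily large $Q$ such that
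\begin{equation}\label{eq:free}
\max\{|\xi-z|,\,Q^{-\alpha}\}\ge M(H(z)Q)^{-\beta}\qquad\text{for all }z\in\Q.
\end{equation}
If $\alpha<\beta$, then every $\xi$ is $(\alpha,\beta)$-free.

\begin{prop}\label{prop:count}
Let $d=2$, with either operation. If $\xi$ is $(\alpha,\beta)$-free, then $(q^{-\alpha},q^{-\beta})$ is attainable in the first coordinate.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:insert}(i), it suffices to find rationals arbitrarily close to $x^*$ that have no obstacle. Put $\gamma_1=\alpha$ and $\gamma_2=\beta$, and fix $A$ with $A(\gamma_j-2)>4$ for $j=1,2$. Let $Q$ be large and satisfy \eqref{eq:free}, for a constant $M$ chosen below. Implied constants are independent of $Q$ and $M$. Put $\ell=(\log Q)^{-A}$ and
\[
\mathcal P=\left\{\frac pq:\ \left|\frac pq-x^*\right|\le\ell,\quad Q\le q\le2Q,\quad |p|\text{ and }q\text{ prime}\right\}.
\]
Since $x^*\ne0,\pm1$, these fractions are reduced and have $|p|\asymp Q$. The prime number theorem with the classical error term gives
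\begin{equation}\label{eq:P}
\#\mathcal P\gg\ell Q^2(\log Q)^{-2}.
\end{equation}
We count the $p/q\in\mathcal P$ that have an obstacle $(j,r)$, according to the size of $h=H(r)$.

\smallskip
\emph{Case 1: $h\le Q^{2/\gamma_j}$.} By \eqref{eq:bad}, \eqref{eq:N} and \eqref{eq:obstacle},
\[
c_*h^{-2}\le|g_j(x^*)-r|\le L\ell+\tfrac12c_*h^{-2}.
\]
Hence $h\gg\ell^{-1/2}$ and $|g_j(x^*)-r|\le2L\ell$. Let $S$ be the power of $2$ with $S\le h<2S$. By \eqref{eq:sep}, there are $O(\ell S^2)$ possible $r$ for a given $S$. Again by \eqref{eq:sep}, each of them is an obstacle for $O(1+Q^2S^{-\gamma_j})=O(Q^2S^{-\gamma_j})$ elements of $\mathcal P$. Summing over $S\gg\ell^{-1/2}$ gives $O(\ell^{\gamma_j/2}Q^2)$ elements. This is $o(\#\mathcal P)$ by \eqref{eq:P} and the choice of $A$.

\smallskip
\emph{Case 2: $j=1$ and $h>Q^{2/\alpha}$.} Here $1/(2Qh)\le|p/q-r|<Kh^{-\alpha}$, so
\[
Q^{2(\alpha-1)/\alpha}<h^{\alpha-1}<2KQ.
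\]
As $\alpha>2$, this is impossible for large $Q$.

\smallskip
\emph{Case 3: $j=2$ and $h>Q^{2/\beta}$.} Write $z=(p/q)\circ r=a/b$ in lowest terms. From \eqref{eq:obstacle} we obtain
\begin{equation}\label{eq:z}
\max\{|\xi-z|,\,Q^{-\alpha}\}\ll h^{-\beta}.
\end{equation}
In particular $h\ll Q^{\alpha/\beta}$. So $h$ lies in one of $O(\log Q)$ dyadic ranges $[S,2S)$, each with $S\gg Q^{2/\beta}$. Also $b\le qh\le Q^{O(1)}$, so $b$ has $O(1)$ prime factors of size $\asymp Q$. In the multiplicative case $0<|a|\ll b$, because $\xi\ne0$, so the same is true of $a$.

We claim that one of the following holds:
\begin{enumerate}[(a)]
\item $h\asymp bQ$;
\item $h\asymp b$, and $z$ determines one of $p$ and $q$ up to $O(1)$ choices;
\item $h=b/q$, and $z$ determines $p/q$ up to $O(1)$ choices.
\end{enumerate}
For addition, $r=a/b-p/q$. If $q\nmid b$, then $h=bq$, which is (a). If $q\mid b$, then $r=(a-pb/q)/b$, and this numerator is coprime to $b/q$. So either $h=b$, which is (b), or $h=b/q$. The latter requires $q^2\nmid b$ and $p\,(b/q)\equiv a\pmod q$. Given $z$ and $q$, this congruence determines $p$, since $p$ lies in an interval of length $2\ell q<q$. This is (c).

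For multiplication, $r=aq/(bp)$, so
\[
h=\frac{b|p|}{\gcd(a,p)\gcd(b,q)}.
\]
We get (a), (b) or (c) according as none, one or both of $p\mid a$ and $q\mid b$ hold. This proves the claim.

In case (a), \eqref{eq:z} contradicts \eqref{eq:free} once $M$ is large enough. We fix such an $M$.

In case (b), \eqref{eq:sep} and \eqref{eq:z} leave $O(1+S^{2-\beta})=O(1)$ values of $z$ for each $S$. Each value accounts for $O(Q)$ elements of $\mathcal P$, so the total is $O(Q\log Q)$.

In case (c) we have $b\le4QS$, so there are $O(1+Q^2S^{2-\beta})$ values of $z$ for each $S$. Each value accounts for $O(1)$ elements of $\mathcal P$. Summing over $S\gg Q^{2/\beta}$ gives $O(\log Q+Q^{4/\beta})$.

\smallskip
Since $\beta>2$, all these totals are $o(\#\mathcal P)$. So for large $Q$ some element of $\mathcal P$ has no obstacle.
\end{proof}

\subsection{Two equal functions}

\begin{prop}\label{prop:equal}
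Let $d=2$ and let $\circ$ be addition. For every $\xi\in\R$ and every approximation function $\psi$, the pair $(\psi,\psi)$ is attainable in both coordinates.
\end{prop}

\begin{proof}
By symmetry it suffices to treat the first coordinate. Let $p_n/q_n$ be the convergents of $x^*$ and let $e_n$ be its partial quotients. The $e_n$ are bounded, so $q_{n-1}\asymp q_n$.

We claim that for infinitely many $n$, the convergent $p_n/q_n$ has no obstacle $(2,r)$ with $H(r)<q_n$. Suppose instead that for all large $n$ there is such an obstacle $r=-t_n/s_n$, written in lowest terms with $N\le s_n<q_n$. Then
\[
c_*s_n^{-2}\le|y^*-r|\le q_n^{-2}+\tfrac12c_*s_n^{-2},
\]
so $s_n\ge q_n\sqrt{c_*/2}$. Since $\psi(h)=o(h^{-2})$, it follows from \eqref{eq:obstacle} that
\[
\frac{t_n}{s_n}=\frac{p_n}{q_n}-\xi+o(q_n^{-2}).
\]
Subtract the same relation for $m\in\{n-1,n-2\}$ and multiply by $s_ns_m$. This gives
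\begin{equation}\label{eq:det}
t_ns_m-t_ms_n=(p_nq_m-p_mq_n)\frac{s_ns_m}{q_nq_m}+o(1).
\end{equation}
The left side is an integer, and $s_ns_m/(q_nq_m)\in[c_*/2,1)$.

For $m=n-1$ we have $p_nq_m-p_mq_n=\pm1$. So for large $n$ the left side of \eqref{eq:det} equals $p_nq_m-p_mq_n$, and $s_ns_{n-1}/(q_nq_{n-1})\to1$. As $s_n<q_n$ for all large $n$, we get
\begin{equation}\label{eq:ratio}
s_n/q_n\to1.
\end{equation}
For $m=n-2$, the integer $p_nq_m-p_mq_n=\pm e_n$ is bounded. By \eqref{eq:det} and \eqref{eq:ratio}, it too equals $t_ns_m-t_ms_n$ for large $n$.

Thus, for large $n$, three consecutive vectors $(t_n,s_n)$ have the same pairwise determinants as the corresponding vectors $(p_n,q_n)$. Cramer's rule gives $s_n=e_ns_{n-1}+s_{n-2}$. The positive integers $v_n=q_n-s_n$ therefore satisfy the same recurrence as $q_n$, and so
\[
\frac{v_n}{q_n}\ge\min\left\{\frac{v_{n-1}}{q_{n-1}},\frac{v_{n-2}}{q_{n-2}}\right\}.
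\]
Hence $v_n/q_n$ is bounded away from zero. This contradicts \eqref{eq:ratio} and proves the claim.

Take a large $n$ as in the claim, and put $r_0=p_n/q_n$ and $\rho=\psi(q_n)$. By the claim and Lemma~\ref{lem:insert}(ii), every obstacle for $r_0$ has the form $(2,r)$ with $H(r)\ge q_n$. Put $\theta_n=\sup_{h\ge q_n}h^2\psi(h)$, which tends to zero. By \eqref{eq:obstacle}, any such $r$ satisfies
\[
\psi(H(r))\le\rho,\qquad|\xi-r_0-r|<K\rho,\qquad H(r)^2\le\frac{2\theta_n}{c\eta\rho}.
\]
By \eqref{eq:sep}, there is at most one obstacle when $n$ is large.

If there is one, choose the sign so that $r$ and the interval $\xi-J^\pm$ do not lie strictly on the same side of $\xi-r_0$. Then every $x\in J^\pm$ satisfies
\[
|\xi-x-r|\ge(1-\eta)\rho\ge(1-\eta)\psi(H(r)).
\]
If there is none, choose either sign. Lemma~\ref{lem:insert}(i) now gives a point $(x,\xi-x)\in\B$ satisfying \eqref{eq:avoid} and \eqref{eq:hit} with $i=1$. It tends to $\bx^*$ as $n\to\infty$.
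\end{proof}

\subsection{Three functions}

\begin{prop}\label{prop:three}
Let $d=3$, with either operation. Every triple of approximation functions is attainable in every coordinate.
\end{prop}

\begin{proof}
We treat the first coordinate. Let $\bx^*\in\B$, and choose $c_*\in(0,1]$ with $|x_j^*-r|\ge c_*H(r)^{-2}$ for all $j$ and $r$. Let $N$ be large, and let $p/q$ be a convergent of $x_1^*$ with $q$ large. Apply both parts of Lemma~\ref{lem:insert} with $g(x)=x$ and $r_0=p/q$, using only the conclusion for $j=1$. We get a badly approximable $x_1$ that satisfies \eqref{eq:avoid} for $j=1$ and \eqref{eq:hit} for $i=1$, with $|x_1-x_1^*|\le2q^{-2}$.

Now define $g$ near $x_2^*$ by $x_1\circ t\circ g(t)=\xi$. Its bi-Lipschitz constant is bounded independently of $q$. Lemma~\ref{lem:game}, applied on $[x_2^*,x_2^*+q^{-2}]$, gives $x_2$ and $x_3=g(x_2)$ with
\[
|x_j-x_j^*|\le Cq^{-2},\qquad|x_j-r|\ge C^{-1}\min\{q^{-2},H(r)^{-2}\}\qquad(j=2,3,\ r\in\Q),
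\]
where $C\ge1$ depends only on $\bx^*$. If $H(r)^2\le c_*q^2/(2C)$, the first inequality gives $|x_j-r|\ge c_*/(2H(r)^2)$. Otherwise the second gives $|x_j-r|\ge c_*/(2C^2H(r)^2)$. These bounds do not involve $q$, so \eqref{eq:avoid} holds for $j=2,3$ once $N$ is large. Finally, $\bx\in\B$ and $\bx\to\bx^*$ as $q\to\infty$.
\end{proof}

\section{The obstructed numbers}\label{sec:dimension}

We first relate \eqref{eq:obstructed} to the sets $Z(\beta,\kappa)$.

\begin{lem}\label{lem:Z}
Let $\alpha>\beta>2$ and $\kappa=\beta^2/(\alpha-\beta)$. The set of $(\alpha,\beta)$-obstructed numbers is $\Q\cup Z(\beta,\kappa)$.
\end{lem}

\begin{proof}
With $T=Q^\beta$, inequality \eqref{eq:obstructed} says that
\begin{equation}\label{eq:T}
H(z)^\beta|\xi-z|<1/T\qquad\text{and}\qquad H(z)^\kappa<T.
\end{equation}
If $\xi\in\Q$, take $z=\xi$. If $\xi\in Z(\beta,\kappa)$, take $z=a_j/b_j$, where $b_j^\kappa<T\le b_{j+1}^\kappa$.

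Conversely, let $\xi$ be irrational and suppose that \eqref{eq:T} is solvable for all $T\ge T_0$. Given $T_{j-1}$, consider the rationals $z$ of least height with $H(z)^\beta|\xi-z|<1/T_{j-1}$, and let $z_j$ be the one closest to $\xi$. Define $T_j$ by $H(z_j)^\beta|\xi-z_j|=1/T_j$. Then $T_j>T_{j-1}$, and the choice of $z_j$ gives $H(z_{j+1})>H(z_j)$. Solvability of \eqref{eq:T} for $T=T_j$ and minimality of $H(z_{j+1})$ give $H(z_{j+1})^\kappa<T_j$. This is \eqref{eq:Z} for $a_j/b_j=z_j$.
\end{proof}

Define a continuous function on $[2,\infty)\times[0,1)$ by
\[
\Delta(\beta,\kappa)=
\begin{cases}
\dfrac{1-\kappa}{\beta-\kappa},&\beta+\kappa\le2\beta\kappa,\\[3mm]
\dfrac{\bigl(\sqrt{2\beta}-\sqrt{\kappa(\beta+\kappa-2)}\bigr)^2}{(\beta+\kappa)^2},&\beta+\kappa\ge2\beta\kappa.
\end{cases}
\]

\begin{prop}\label{prop:dim}
Let $\beta>2$. If $\kappa\ge1$, then $Z(\beta,\kappa)$ is empty. If $0<\kappa<1$, then $\dimH Z(\beta,\kappa)=\Delta(\beta,\kappa)$.
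\end{prop}

The proof occupies the rest of this section. As in the work of Bugeaud and Liao \cite{BL} on uniform approximation in an integer base, the dimension is found by optimising over the growth rate of the denominators.

\subsection{Growth of the denominators}
Two consecutive instances of \eqref{eq:Z} give
\begin{equation}\label{eq:consecutive}
\frac1{b_jb_{j+1}}\le\left|\frac{a_j}{b_j}-\frac{a_{j+1}}{b_{j+1}}\right|<2b_j^{-\beta}b_{j+1}^{-\kappa},
\qquad\text{so}\qquad b_{j+1}^{1-\kappa}>\tfrac12b_j^{\beta-1}.
\end{equation}
If $\kappa\ge1$, this fails for large $j$, so $Z(\beta,\kappa)$ is empty. From now on let $0<\kappa<1$, and put
\[
\sigma=\beta+\kappa-2>0,\qquad R_0=\frac{\beta-1}{1-\kappa}>1,\qquad
D(R)=\frac1{\beta+\kappa R}\left(2-\kappa-\frac{\sigma}{R-1}\right).
\]
We claim that
\begin{equation}\label{eq:max}
\max_{R\ge R_0}D(R)=\Delta(\beta,\kappa)=:\Delta.
\end{equation}
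As $R$ increases from $R_0$ to $\infty$, the variable $t=(\beta+\kappa R)/(R-1)$ decreases from $t_0=(\beta-\kappa)/\sigma$ to $\kappa$, and
\[
(\beta+\kappa)^2D(R)=2\beta+\kappa\sigma-\sigma t-\frac{2\beta\kappa}t.
\]
The right side is concave for $t>0$. Its maximum is $(\sqrt{2\beta}-\sqrt{\kappa\sigma})^2$, attained at $t_*=\sqrt{2\beta\kappa/\sigma}>\kappa$. Since
\[
(\beta-\kappa)^2-2\beta\kappa\sigma=(\beta+\kappa)(\beta+\kappa-2\beta\kappa),
\]
we have $t_*\le t_0$ exactly when $\beta+\kappa\ge2\beta\kappa$. Otherwise the maximum in \eqref{eq:max} is $D(R_0)=(1-\kappa)/(\beta-\kappa)$. This proves \eqref{eq:max}.

For a sequence $(u_j)$ of positive numbers we shall write
\begin{equation}\label{eq:UV}
U_j=\sum_{i<j}\bigl((2-\kappa)u_{i+1}-\beta u_i\bigr)=(2-\kappa)(u_j-u_1)-\sigma\sum_{i<j}u_i,
\qquad V_j=\beta u_j+\kappa u_{j+1}.
\end{equation}

\subsection{Covering}
Fix $R_1\in(1,R_0)$ and $\varepsilon>0$. Given $\xi\in Z(\beta,\kappa)$, put $u_j=\lfloor\log_2b_j\rfloor$. By \eqref{eq:consecutive},
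\begin{equation}\label{eq:growth}
(1-\kappa)u_{j+1}\ge(\beta-1)u_j-2.
\end{equation}
After dropping finitely many fractions, we may assume that $u_1\ge1$ and $u_{j+1}\ge R_1u_j$ for all $j$. By countable stability of Hausdorff dimension, we may also fix $a_1/b_1$.

Let $u_1,\dots,u_{j+1}$ be given. By \eqref{eq:sep}, \eqref{eq:consecutive} and \eqref{eq:growth}, each choice of $a_i/b_i$ leaves at most
\[
1+16\cdot2^{(2-\kappa)u_{i+1}-\beta u_i}\le20\cdot2^{(2-\kappa)u_{i+1}-\beta u_i}
\]
choices of $a_{i+1}/b_{i+1}$. So there are at most $20^j2^{U_j}$ choices of $a_j/b_j$. By \eqref{eq:Z}, the corresponding numbers $\xi$ are covered by that many intervals of length $2^{1-V_j}$.

Next we show that, for each $\xi$,
\begin{equation}\label{eq:often}
U_j\le(\Delta+\varepsilon)V_j
\end{equation}
for infinitely many $j$. Let $R=\limsup u_{j+1}/u_j$. Then $R\ge R_0$ by \eqref{eq:growth}. Take a subsequence of indices along which $u_{j+1}/u_j\to R$. If $R=\infty$, then $U_j/V_j\le2u_j/(\kappa u_{j+1})\to0$ along it. If $R<\infty$, then $\liminf_ju_{j-k}/u_j\ge R^{-k}$ for each $k$, and hence
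\[
\liminf_{j\to\infty}\frac1{u_j}\sum_{i<j}u_i\ge\frac1{R-1}.
\]
By \eqref{eq:UV} and \eqref{eq:max}, we get $\limsup U_j/V_j\le D(R)\le\Delta$ along the subsequence. This proves \eqref{eq:often}.

For any $n_0$, we may therefore cover our set using only the tuples $(u_1,\dots,u_{j+1})$ that satisfy \eqref{eq:often} and have $u_{j+1}\ge n_0$. If $u_{j+1}=n$, then $j=O(\log n)$ and $V_j\ge\kappa n$, and there are at most $n^{O(\log n)}$ such tuples. So the sum of the $(\Delta+2\varepsilon)$-th powers of the lengths in this cover is at most
\[
\sum_{n\ge n_0}n^{O(\log n)}2^{-\varepsilon\kappa n}.
\]
This tends to zero as $n_0\to\infty$. Hence $\dimH Z(\beta,\kappa)\le\Delta$.

\subsection{Cantor subset}
Fix $R>R_0$ and a large integer $B$. Put
\[
B_j=B^{R^{j-1}},\qquad\delta_j=(2B_j)^{-\beta}(2B_{j+1})^{-\kappa},\qquad K_j=\tfrac12\delta_jB_jB_{j+1}.
\]
We have $K_j\asymp B_j^{(1-\kappa)(R-R_0)}$ and $\delta_jB_j^2\le1/4$. So, for large $B$,
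\begin{equation}\label{eq:K}
1\le K_j\le\frac{B_{j+1}}{8B_j}.
\end{equation}
The intervals of level $j$ will have the form $[a/b,\,a/b+\delta_j]$, where $a/b$ is reduced and $B_j\le b<2B_j$. At the first level we take the single fraction $1/B$.

Given a fraction $a/b$ of level $j$, choose $a',b'$ with $a'b-ab'=1$ and $0<b'\le b$. Consider the fractions
\[
\frac{na+ka'}{nb+kb'},\qquad1\le k\le K_j,\quad\frac{B_{j+1}}b\le n\le\frac{3B_{j+1}}{2b},\quad\gcd(k,n)=1.
\]
They are reduced and distinct. By \eqref{eq:K}, their denominators lie in $[B_{j+1},2B_{j+1})$. Each of them exceeds $a/b$ by
\[
\frac k{b(nb+kb')}\le\frac{\delta_j}2.
\]
With $\varphi$ denoting Euler's function, and using \eqref{eq:K} again, their number is at least
\[
\sum_{k\le K_j}\varphi(k)\left\lfloor\frac{B_{j+1}}{2bk}\right\rfloor\gg\frac{K_jB_{j+1}}{B_j}\asymp\delta_jB_{j+1}^2.
\]
We keep $m_{j+1}\asymp\delta_jB_{j+1}^2$ of them as fractions of level $j+1$. For large $B$ we have $m_{j+1}\ge2$ and $\delta_{j+1}\le\min\{\delta_j/2,\,B_{j+1}^{-2}/8\}$. So the new intervals lie in the parent interval and are separated by gaps of at least $\varepsilon_{j+1}=B_{j+1}^{-2}/8$.

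Every point of the limit set satisfies \eqref{eq:Z}. It is therefore irrational and belongs to $Z(\beta,\kappa)$. Taking $u_j=\log_2B_j$ in \eqref{eq:UV}, we have
\[
\log_2(m_2\cdots m_j)=U_j+O(j),\qquad-\log_2(m_{j+1}\varepsilon_{j+1})=V_j+O(1),\qquad\frac{U_j}{V_j}\to D(R).
\]
Lemma~\ref{lem:cantor} gives $\dimH Z(\beta,\kappa)\ge D(R)$. Taking the supremum over $R>R_0$ and using \eqref{eq:max} completes the proof of Proposition~\ref{prop:dim}. \qed

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We prove that, for $2\le\lambda\le\mu\le\infty$ and either operation,
\begin{equation}\label{eq:criterion}
\xi\in\W_\lambda\circ\W_\mu\iff\text{$\xi$ is not $(\alpha,\beta)$-obstructed for any $\lambda<\beta<\alpha<\mu$}.
\end{equation}
The forward implication is Proposition~\ref{prop:necessary}.

Assume the condition on the right. We choose finite $\alpha_k,\beta_k>2$ with $\alpha_k\to\mu$ and $\beta_k\to\lambda$ as follows.
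\begin{itemize}
\item For even $k$, take $\beta_k<\alpha_k$. Then $\xi$ is $(\beta_k,\alpha_k)$-free.
\item For odd $k$ and $\lambda=\mu$, take $\alpha_k<\beta_k$. Then $\xi$ is $(\alpha_k,\beta_k)$-free.
\item For odd $k$ and $\lambda<\mu$, take $\lambda<\beta_k<\alpha_k<\mu$, and pick $\beta'\in(\lambda,\beta_k)$. Since $\xi$ is not $(\alpha_k,\beta')$-obstructed and $(H(z)Q)^{\beta_k-\beta'}\ge Q^{\beta_k-\beta'}\to\infty$, it is $(\alpha_k,\beta_k)$-free.
\end{itemize}
By Proposition~\ref{prop:count} and the symmetry of $\Sigma$, the pair $(q^{-\alpha_k},q^{-\beta_k})$ is attainable in the first coordinate for odd $k$ and in the second for even $k$. Let $(x_1,x_2)\in\Sigma$ be given by Lemma~\ref{lem:glue}. By (b), both coordinates are irrational, with $\omega(x_1)\ge\mu$ and $\omega(x_2)\ge\lambda$. By (a), the reverse inequalities hold. This proves \eqref{eq:criterion}.

Now let $\lambda<\mu$. By \eqref{eq:criterion} and Lemma~\ref{lem:Z},
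\[
X_{\lambda,\mu}=\Q\cup\bigcup_{\lambda<\beta<\alpha<\mu}Z\left(\beta,\frac{\beta^2}{\alpha-\beta}\right).
\]
In each term $\beta^2/(\alpha-\beta)>\kappa_0$. Conversely, let $\beta>\lambda$ and $\kappa>\kappa_0$. For $\beta'\in(\lambda,\beta)$ close enough to $\lambda$, the number $\alpha=\beta'+\beta'^2/\kappa$ is less than $\mu$. So $Z(\beta',\kappa)$ occurs in the union, and it contains $Z(\beta,\kappa)$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition in \eqref{eq:criterion} is vacuous if $\lambda=\mu$, and it does not depend on the operation. Since $0\notin\W_\lambda\cdot\W_\mu$, this gives $X_{\lambda,\lambda}=\emptyset$ and the assertion on products.

If $\lambda<\mu\le\lambda^2+\lambda$, then $\kappa_0\ge1$. So $X_{\lambda,\mu}=\Q$ by Theorem~\ref{thm:structure} and Proposition~\ref{prop:dim}.

Let $\mu>\lambda^2+\lambda$, so that $0\le\kappa_0<1$. The sets $Z(\beta,\kappa)$ grow as $\beta$ and $\kappa$ decrease. Hence $X_{\lambda,\mu}\setminus\Q$ is the increasing union of the sets $Z(\lambda+1/n,\kappa_0+1/n)$. By Proposition~\ref{prop:dim} and the continuity of $\Delta$,
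\[
\dimH X_{\lambda,\mu}=\Delta(\lambda,\kappa_0).
\]
For $\mu=\infty$ this is $2/\lambda$. For finite $\mu$ we have
\[
\lambda+\kappa_0=\frac{\lambda\mu}{\mu-\lambda},\qquad
\lambda-\kappa_0=\frac{\lambda(\mu-2\lambda)}{\mu-\lambda},\qquad
\kappa_0(\lambda+\kappa_0-2)=\frac{\lambda^2\bigl((\lambda-2)\mu+2\lambda\bigr)}{(\mu-\lambda)^2}.
\]
In particular, $\lambda+\kappa_0\le2\lambda\kappa_0$ exactly when $\mu\le2\lambda^2$. Substituting into the definition of $\Delta$ gives \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Parts (i) and (ii) follow from Lemma~\ref{lem:glue}, together with Propositions~\ref{prop:equal} and~\ref{prop:three} respectively.

In (iii), neither set contains a rational number, by Theorem~\ref{thm:main}. Let $\xi$ be irrational. It is $(\lambda,\mu)$-free because $\lambda<\mu$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:glue}, it remains to show that $\xi$ is $(\mu,\lambda)$-free.

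Given $M\ge1$, let $q_n$ be the denominator of a convergent of $\xi$ with $n$ large, and put $Q=q_n^{1/\lambda}/M$. Let $z\in\Q$ and $b=H(z)$. If $b\ge q_n$, then $\mu-\lambda\le\lambda^2$ gives
\[
b^\lambda\ge(MQ)^{\lambda^2}\ge MQ^{\mu-\lambda},\qquad\text{that is,}\qquad Q^{-\mu}\ge M(bQ)^{-\lambda}.
\]
If $b<q_n$, the best approximation property of convergents gives
\[
|\xi-z|\ge\frac1{2bq_n}=\frac{b^{\lambda-1}}{2M^\lambda}(bQ)^{-\lambda}.
\]
This is at least $M(bQ)^{-\lambda}$ unless $b^{\lambda-1}<2M^{\lambda+1}$. For these finitely many values of $b$, the distance $|\xi-z|$ is bounded below by a positive constant independent of $n$, so it exceeds $MQ^{-\lambda}$ when $n$ is large. Thus \eqref{eq:free} holds with $(\alpha,\beta)=(\mu,\lambda)$, as required.
\end{proof}

\end{document}
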